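# Competing first-passage percolation on random triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We let $k$ species spread by first-passage percolation on the dual of the Uniform Infinite Planar Triangulation, each one blocking the others. We prove that all of them are still alive at time $t$ with probability $t^{-\alpha+o(1)}$. The exponent is an explicit function of the ratios of the speeds, and does not otherwise depend on the link weights. For two species with speed ratio $\lambda$ it equals $2(\lambda+1/\lambda)-3$. For exponential weights we solve the model in closed form.

## 1. Introduction

In competing first-passage percolation, $k\ge2$ species spread on a graph whose edges carry independent copies of a vector $(\iota_1,\dots,\iota_k)$ of positive link weights. After occupying a vertex, species $i$ needs time $\iota_i$ to cross an incident edge. A vacant vertex goes forever to the first species that reaches it, and ties go to the smallest index. A species is *alive* while it occupies a vertex adjacent to an infinite component of vacant vertices. We let $\tau$ denote the first time at which some species is not alive.

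Our graph is the dual of the type I Uniform Infinite Planar Triangulation (UIPT) with a boundary of length $\ell$. We split the dual vertex of the root face into $\ell$ leaves, called *seeds*. All other vertices have degree $3$. Given $p\in\mathbb N^k$ with $p_1+\dots+p_k=\ell$, species $1$ starts on the first $p_1$ seeds in cyclic order, species $2$ on the next $p_2$ seeds, and so on. For example, $p=(2,2)$ describes two species started from the ends of the root edge of the dual UIPT, given that this edge is not a loop.

We consider link weights $\iota$ such that, for some $K>0$,
$$\mathbb P(\iota>0)=1\qquad\text{and}\qquad \mathbb P(\iota>a+K)\le\tfrac12\,\mathbb P(\iota>a)\quad\text{for all }a\ge0.\tag{1.1}$$
This covers all bounded positive weights, including constants, as well as exponential and gamma weights. Indices of species are taken modulo $k$.

**Theorem 1.1.** *Every law satisfying (1.1) has a speed $v(\iota)\in(0,\infty)$, with $v(\iota/\lambda)=\lambda v(\iota)$ and $v=1$ for the standard exponential law, such that the following holds. If $\iota_1,\dots,\iota_k$ satisfy (1.1) and $v_i=v(\iota_i)$, then for every $p\in\mathbb N^k$*
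$$\mathbb P(\tau>t)=t^{-\alpha+o(1)},\qquad \alpha=\sum_{i=1}^k\Big(\frac{v_i}{v_{i+1}}+\frac{v_{i+1}}{v_i}\Big)-k-1,$$
*as $t\to\infty$. Moreover, almost surely exactly one species occupies infinitely many vertices.*

The probability refers to both the map and the weights. For two species with weights $\iota$ and $\iota/\lambda$ the constant $v(\iota)$ cancels, and
$$\alpha=2\Big(\lambda+\frac1\lambda\Big)-3$$
whatever the law of $\iota$. The formula also shows that an additional competitor can make joint survival more likely. Speeds $(1,9)$ give $\alpha=137/9$, whereas speeds $(1,3,9)$ give $\alpha=106/9$.

For a single species, Curien and Le Gall [10] proved that first-passage distances on random triangulations are asymptotically proportional to graph distances. Stufler [19] proved this for simple triangulations and $3$-connected cubic planar graphs, and noted how hard it is to compute the constant. These results do not describe a competition with unequal speeds, since a fast species has to travel around the territory of a slow one.

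With identical weights, the territories are Voronoi cells. Their volumes in random maps were studied by Chapuy [8] and Guitter [13]. For equal speeds our exponent is $k-1$, which is also the exponent behind the dimension $5-k$ of geodesic stars in the Brownian sphere [17, 18]. We know of no earlier result for unequal speeds on random planar maps.

Competition with exponential weights is known as the multi-type Richardson model. Häggström and Pemantle [14] showed that two species with equal rates can coexist on $\mathbb Z^2$, and conjectured that unequal rates exclude this. Partial results were obtained in [15, 12], and a proof on $\mathbb Z^2$ is given in a recent preprint of Amir, Elboim and Kozma [3]. For hyperbolic graphs, see [7].

Our second main result solves the Richardson model on the dual UIPT. It involves the time $\bar\tau\ge\tau$ at which the exploration of Section 2.2 detects the first extinction. Put $\rho=2\sqrt3-3$ and
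$$H(z)=\sum_{n\ge1}h(n)z^{n-1}=(1-z)^{-3/2}(1+\rho z)^{-1/2}.$$

**Theorem 1.2.** *Let $\iota_i$ be exponential with rate $\lambda_i$, and let $p=(1,\dots,1)$. Set*
$$u_i=1+\frac{\lambda_it}{\sqrt3},\qquad z_i=\frac{u_i^2-1}{u_i^2+\rho},\qquad a_i=\frac{\lambda_{i-1}+\lambda_{i+1}}{2\lambda_i}.$$
*Then for all $t\ge0$*
$$\mathbb P(\bar\tau>t)=\frac{H[z_1,\dots,z_k]}{h(k)}\prod_{i=1}^k\frac{u_i+u_{i+1}}2\Big(\frac{1+u_i}2\Big)^{2-2a_i}(1-z_i)^2,$$
*where $H[z_1,\dots,z_k]$ is the divided difference. Furthermore, $\mathbb P(\tau>t)\sim\mathbb P(\bar\tau>t)\sim Ct^{-\alpha}$ for a constant $C>0$.*

We explore the map with Budd's lazy version [6] of the peeling process [4]. Each species holds an arc of the frontier. For exponential weights, we show that the evolution of the arc lengths preserves products of geometric sequences. For one species this flow goes back to [2, 1]. It is a continuous-time relative of Krikun's branching process [16], on which [10, 19] are built; see also [9]. The new point is that each junction between two species contributes a factor that can be integrated exactly.

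For general weights the arc lengths do not form a Markov process. We prove a law of large numbers for the activity along the frontier, and then build sub- and supermartingales from a harmonic function of the limiting dynamics. This last idea is familiar from random walks in cones [11].

We use that the unexplored region depends only on its perimeter, so our proof does not cover simple triangulations. We expect $1/v(\iota)$ to be a fixed multiple of the first-passage time constant, but we neither prove nor use this.

### Notation

We write $\mathbb N=\{1,2,\dots\}$. For $p\in(0,\infty)^k$ we set $L=\sum_ip_i$ and $m=\min_ip_i$. The letters $c$ and $C$ denote positive constants that may depend on $k$ and on the laws of the weights, but not on the state of the exploration. Further dependencies are shown as subscripts.

## 2. Preliminaries

### 2.1. Triangulations with a boundary

A *triangulation with perimeter $j$* is a rooted planar map whose root face has degree $j$ and whose other faces are triangles. Loops and multiple edges are allowed, and the boundary need not be simple. Give a finite triangulation the weight $g^{\#\text{triangles}}$, where $g=(12\sqrt3)^{-1/2}$. Let $w_j$ be the total weight for perimeter $j$, with $w_0=1$. Dividing by $w_j$ yields the *Boltzmann triangulation*. Conditioning on a large number of vertices and taking the local limit yields the one-ended UIPT $\mathcal T^{(j)}$, see [5, 6]. Set
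$$c_+=\sqrt{6+4\sqrt3},\qquad\gamma=gc_+=\frac{3+\sqrt3}6,\qquad q_j=w_jc_+^{-j-2},$$
and $h(n)=0$ for $n\le0$. The following facts are the results of [6] specialized to triangulations.

**Proposition 2.1** ([6]). *For $x\ge1$,*
$$W(x):=\sum_{j\ge0}q_jx^{-j-1}=\frac{x-\gamma x^2+\Delta(x)}2,\qquad\Delta(x):=\gamma(x-1)^{3/2}(x+\rho)^{1/2}.\tag{2.1}$$
*The mean number of triangles in the Boltzmann triangulation with perimeter $j$ is asymptotic to a positive multiple of $j^2$.*

*Explore $\mathcal T^{(\ell)}$ by repeatedly revealing what lies behind an edge of the frontier, chosen without looking at the unexplored region. If the frontier has $L$ edges, then the unexplored region is a copy of $\mathcal T^{(L)}$, and the next step has one of the following outcomes.*

- *Growth, with probability $\gamma\,h(L+1)/h(L)$. A new triangle is found, and the edge is replaced by two new edges.*
- *A swallow of size $j\ge0$, with probability $q_j\,h(L-j-2)/h(L)$ in each of the two directions. The edge is glued to the frontier edge $j+1$ places away, and the enclosed hole is filled with an independent Boltzmann triangulation. This removes $j+2$ consecutive edges from the frontier.*

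Singularity analysis gives $q_j\sim c_qj^{-5/2}$ and $h(n)\sim c_h\sqrt n$ with $c_q,c_h>0$. Evaluating (2.1) and its derivative at $x=1$ gives
$$\gamma+2\sum_jq_j=1,\qquad2\sum_j(j+2)q_j=\gamma.\tag{2.2}$$
We set $\bar q_l=\sum_{j\ge l-1}q_j$. Then $\bar q_l$ is of order $l^{-3/2}$, and $2\sum_{l\ge1}\bar q_l=2\gamma-1$.

### 2.2. Peeling along the competition

An edge matters to the competition only in the direction leaving the endpoint that is occupied first, and only through the weight of the occupying species. We may therefore use independent weights for all orientations and species.

We call the frontier edges *particles*. A particle has the species of the face it belongs to, and an independent lifetime distributed like the weight of that species. At the end of its lifetime it *rings* and is peeled. Simultaneous rings are processed by increasing species, and in uniformly random order within a species. What happens in a swallowed hole has no effect outside it, so this exploration follows the competition.

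The particles of each species form an *arc*. The gaps between neighbouring arcs are the *junctions*. Let $p_t$ be the vector of arc lengths at time $t$, with sum $L_t$ and minimum $m_t$. Let $\bar\tau$ be the first time an arc is empty. Clearly $\tau\le\bar\tau$. The *state* at time $t$ is the cyclic sequence of particles with their species and ages. It evolves as a Markov process.

We shall mostly work with the *free system*, in which the outcomes of the rings are independent, with probabilities $\gamma$ and $q_j$. It is *killed* at the time $\bar\tau$ when an arc disappears. We write $\mathbb Q$ for its law and $\mathbb Q[\cdot]$ for the expectation. Unless stated otherwise, functions of $p_t$ are zero after killing. By (2.2), the perimeter of the free system makes centred steps. By Proposition 2.1, for a stopping time $\sigma$ and an event $E$ determined by the particles up to time $\sigma$,
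$$\mathbb P(E,\ \sigma<\bar\tau)=\mathbb Q\Big[\frac{h(L_\sigma)}{h(L_0)};\ E,\ \sigma<\bar\tau\Big].\tag{2.3}$$

Fix $\kappa>0$ with $1/\kappa\in\mathbb N$ and $\mathbb P(\iota_i\le\kappa)\le1/10$ for all $i$. During a period of length $\kappa$, the descendants of a particle that can ring are dominated by a binary Galton–Watson tree with mean offspring $1/5$. Iterating gives the *branching bound*: whatever the residual lifetimes, the numbers of descendants of the initial particles up to a fixed time are dominated by i.i.d. variables with an exponential moment.

### 2.3. The two extinction times

**Lemma 2.2.** *Let $\sigma$ be a finite stopping time. On $\{\sigma<\bar\tau\}$, the conditional probability of $\{\tau\le\sigma\}$ given the exploration up to time $\sigma$ is at most $Cm_\sigma^{-1/2}$.*

*Proof.* The unexplored map $\mathcal T^{(L)}$ consists of an infinite core with a simple boundary, and of finite triangulations attached at single vertices of that boundary. A species with an edge on the core is alive. Otherwise its arc lies in the contour of one attached triangulation.

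Fix a stretch of $j$ boundary edges and a finite triangulation with perimeter $j$ and $n$ triangles. Multiplying transition probabilities shows that this triangulation is attached along the stretch with probability $g^nc_+^{-j}h(L-j)/h(L)$. The sum over all triangulations is at most $Cj^{-5/2}$. A given arc lies in at most $j$ stretches of length $j$, and only if $j\ge m_\sigma$. Summing over $j$ proves the claim. ∎

## 3. Exponential link weights

For a particle $e$, let $\Gamma f(p,e)$ be the expected change of $f(p)$ in the free system when $e$ rings. For exponential weights, $(p_t)$ is a Markov chain with generator
$$Af(p)=\sum_i\lambda_i\sum_{e\text{ in arc }i}\Gamma f(p,e).$$
We write $x^{-p}=\prod_ix_i^{-p_i}$ and $\Delta[x,y]=(\Delta(x)-\Delta(y))/(x-y)$.

**Lemma 3.1.** *Let $f$ have polynomial growth and let $x\in(1,\infty)^k$. Then*
$$\sum_{p\in\mathbb N^k}x^{-p}Af(p)=\sum_{p\in\mathbb N^k}x^{-p}f(p)\Lambda(x,p),\qquad\Lambda(x,p)=\sum_i\Big(\lambda_i(p_i+1)\frac{\Delta(x_i)}{x_i}+J_i\Big),$$
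*where*
$$J_i=-\frac{\lambda_i+\lambda_{i+1}}2\,\Delta[x_i,x_{i+1}]+\frac\gamma2(\lambda_i-\lambda_{i+1})(x_{i+1}-x_i).$$

*Proof.* We collect the coefficient of $\lambda_ix^{-p}f(p)$ on the left. Leaving $p$ contributes $-p_i$. Arriving at $p$ by growth contributes $\gamma(p_i-1)x_i$.

A swallow inside arc $i$ that leads to $p$ has $p_i+1$ possible locations and two directions. These swallows contribute $2(p_i+1)W(x_i)/x_i$.

A swallow that removes $a+1$ particles from arc $i$ and $b+1$ particles from a neighbouring arc $n$ has size $a+b$. For each of the two neighbours, these swallows contribute
$$\sum_{a,b\ge0}q_{a+b}\,x_i^{-a-1}x_n^{-b-1}=\frac{W(x_i)-W(x_n)}{x_n-x_i}=\frac{\gamma(x_i+x_n)-1-\Delta[x_i,x_n]}2.$$
By (2.1), the total is
$$(p_i+1)\frac{\Delta(x_i)}{x_i}+\frac12\sum_{n=i\pm1}\big(\gamma(x_n-x_i)-\Delta[x_i,x_n]\big).$$
Grouping the last terms by junctions completes the proof. ∎

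*Proof of Theorem 1.2.* For $t>0$ let $x_i=1/z_i$. Then $\Delta(x_i)=\gamma(1+\rho)^2u_i/(u_i^2-1)^2$. Since $\gamma(1+\rho)=2/\sqrt3$, it follows that
$$\frac{dx_i}{dt}=-\lambda_i\Delta(x_i).$$
With $n=i+1$ we also have
$$\Delta[x_i,x_n]=\frac2{\sqrt3}\Big(\frac{u_i}{u_i^2-1}+\frac{u_n}{u_n^2-1}-\frac1{u_i+u_n}\Big),\qquad\gamma(x_n-x_i)=\frac2{\sqrt3}\Big(\frac1{u_n^2-1}-\frac1{u_i^2-1}\Big).$$
Hence
$$J_i=\frac1{\sqrt3}\Big(\frac{\lambda_i+\lambda_n}{u_i+u_n}-\frac{\lambda_i}{u_i-1}-\frac{\lambda_n}{u_i+1}-\frac{\lambda_n}{u_n-1}-\frac{\lambda_i}{u_n+1}\Big)=\frac d{dt}\log\psi_i,$$
where
$$\psi_i=\frac{u_i+u_n}{(u_i-1)(u_n-1)(u_i+1)^{\lambda_n/\lambda_i}(u_n+1)^{\lambda_i/\lambda_n}}.$$
The function
$$\mu_t(p)=\prod_i\frac{u_i+u_{i+1}}2\Big(\frac{1+u_i}2\Big)^{2-2a_i}(1-z_i)^2z_i^{p_i-1}\tag{3.1}$$
is a constant multiple of $\prod_i\psi_ix_i^{-p_i-1}$. Therefore $\partial_t\mu_t(p)=\Lambda(x,p)\mu_t(p)$. As $t\downarrow0$, it converges in $\ell^1$ to the point mass at $(1,\dots,1)$.

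Fix $t$ and $p^*$, and let $f_s(p)$ be the probability that the free system moves from $p$ to $p^*$ in time $t-s$. By the backward equation and Lemma 3.1, the sum $\sum_p\mu_s(p)f_s(p)$ does not depend on $s$. Termwise differentiation is allowed, because $\mu_s$ decays exponentially and the jump rates grow linearly. Thus $\mu_t(p^*)=\mathbb Q(p_t=p^*,\bar\tau>t)$, and (2.3) gives
$$\mathbb P(p_t=p,\ \bar\tau>t)=\mu_t(p)\,\frac{h(p_1+\dots+p_k)}{h(k)}.\tag{3.2}$$
The divided difference of $z^{n-1}$ at $z_1,\dots,z_k$ is the sum of $\prod_iz_i^{p_i-1}$ over all $p\in\mathbb N^k$ with sum $n$. Summing (3.2) over $p$ therefore gives the stated formula.

As $t\to\infty$, we have $1-z_i\sim3(1+\rho)(\lambda_it)^{-2}$. Convergence of Riemann sums shows that $H[z_1,\dots,z_k]\sim Ct^{2k+1}$. It also shows that, given $\bar\tau>t$, the vector $p_t/t^2$ has a limit law with a density on $(0,\infty)^k$. The product in the theorem is asymptotic to a multiple of $t^{-k-2\sum a_i}$, so $\mathbb P(\bar\tau>t)\sim Ct^{-\alpha}$. Since $m_t\to\infty$ in conditional probability, Lemma 2.2 yields $\mathbb P(\tau>t)\sim\mathbb P(\bar\tau>t)$. ∎

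## 4. Estimates along the frontier

We return to general weights. Multiplying all weights by the same constant, we may assume that (1.1) holds with $K=1$ for every species. Lemmas 4.1 and 4.2 hold for arbitrary residual lifetimes of the initial particles, so they may be applied after any ring.

### 4.1. Rings near a gap

Place a *marker* in a gap between two particles. If a swallow covers the marker, the marker moves to the gap that the swallow leaves behind. Junctions are examples of markers. Let $D(e)\ge1$ be the current distance along the frontier from the particle $e$ to the marker.

**Lemma 4.1.** *For every non-increasing $\psi:\mathbb N\to[0,\infty)$ and every $t\ge0$,*
$$\mathbb Q\Big[\sum_{\text{rings up to time }t}\psi(D(e))\Big]\le C(1+t)\sum_{D\ge1}\psi(D).$$

*Proof.* It suffices to treat $t=\kappa$ and $\psi=\mathbf 1_{[1,n]}$ for large $n$. Put $\phi(e)=(1+D(e)/n)^{-3/2}$. Call a particle *armed* if it is present initially or is born with lifetime at most $\kappa$. Only armed particles can ring by time $\kappa$. Let $\Phi$ be the sum of $\phi$ over the armed particles. Initially $\Phi\le Cn$.

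Suppose that $e$ rings. Growth brings no particle closer to the marker, and each child is armed with probability at most $1/10$. In this case $\Phi$ decreases on average by at least $\frac45\phi(e)$.

A swallow does not decrease $\phi$ at any surviving particle, and does not increase the sum of $\phi$ over all particles. The total gain of the survivors is therefore at most the sum of $\phi$ over the removed particles. Since $e$ was armed, $\Phi$ increases by at most the sum of $\phi$ over the removed particles other than $e$.

A particle $l$ places from $e$ in a given direction is removed by a swallow in that direction with probability $\bar q_l$. Write $r=D(e)+n$. For $l\le r/2$, its value of $\phi$ is at most $(1+Cl/r)\phi(e)$. The particles with $l>r/2$ contribute at most $Cnr^{-3/2}=Cn^{-1/2}\phi(e)$ in total. Hence the expected change of $\Phi$ is at most
$$\Big(-\tfrac45\gamma+2\gamma-1+Cn^{-1/2}\Big)\phi(e).$$
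Since $6\gamma/5<1$, this is at most $-c\,\phi(e)$ for large $n$. As $\Phi\ge0$, the expected sum of $\phi(e)$ over all rings is at most $Cn$. ∎

### 4.2. Stability of the arcs

Let $p$ be the initial vector of arc lengths. For $0<\delta\le1/2$, let $\zeta_\delta$ be the first ring after which the system is killed or some arc length differs from its initial value $p_i$ by more than $\delta p_i$.

**Lemma 4.2.** *Suppose that $|f|\le1$ on $\prod_i(0,3p_i]$ and at the killed state. Suppose also that $|\partial_if|\le1/p_i$ and $|\partial_i^2f|\le1/p_i^2$ on $\prod_i[p_i/4,3p_i]$. If $p'\in\prod_i[p_i/2,2p_i]$ and $e$ has distance $D$ from the nearest junction, then*
$$|\Gamma f(p',e)|\le CD^{-1/2}(D+m)^{-1}.\tag{4.1}$$
*Moreover,*
$$\big|\mathbb Q[f(p_{t\wedge\zeta_\delta})]-f(p)\big|\le C(1+t)m^{-1/2},\qquad\mathbb Q(\zeta_\delta\le t)\le C_\delta(1+t)m^{-1/2}.\tag{4.2}$$

*Proof.* Let $e$ lie in arc $i$, so that $p_i\ge(D+m)/3$. Growth, and swallows with $j+2\le D/2$, change only the $i$th coordinate. We apply Taylor's formula to these outcomes. Since the full step is centred, the first-order terms sum to $O(D^{-1/2}/p_i)$. The second-order terms sum to $O(D^{1/2}/p_i^2)$. The remaining swallows contribute at most
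$$C\sum_{r>D/2}r^{-5/2}\min(1,r/m).$$
These three bounds give (4.1).

The right side of (4.1) has sum $O(m^{-1/2})$ over $D$. Lemma 4.1, applied at each junction, gives the first bound in (4.2). For the second, take a smooth function $f\ge0$ of the ratios $p_i'/p_i$ that vanishes at $p$ and equals a small positive constant at all states possible at time $\zeta_\delta$. ∎

A *block* is a stretch of consecutive particles of one species. At later times, the block consists of their descendants. The proof of Lemma 4.2 applies unchanged if the arcs are cut into a bounded number of blocks, with $m$ the smallest block length.

### 4.3. A lower bound for extinction

**Lemma 4.3.** *From every state with $k\ge2$ arcs, $\mathbb Q(\bar\tau\le1)\ge cm^{-1/2}$.*

*Proof.* Let $n=\max(m,n_0)$ for a large constant $n_0$. If $L<m+n$, then $L<2n_0$. In this case some particle rings by time $1$ with probability at least $1/2$, and the first ring kills with probability at least $c$.

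Otherwise, let $B$ consist of the $n$ particles following a shortest arc, together with their descendants. Stop the system when it is killed, or when $B$ and the shortest arc have had more than $Mn$ members in total. By the branching bound we may fix $M$ so that the second event occurs by time $1$ with probability at most $1/10$.

Let $N$ count the rings in $B$ up to time $1$ in the stopped system. Each of them kills with probability at least $cn^{-3/2}$, because a swallow of size at least $Mn$ towards the shortest arc removes that arc. Thus
$$\mathbb Q(\bar\tau\le1)\ge cn^{-3/2}\,\mathbb Q[N].$$

On average, at least $n/2$ initial particles of $B$ have residual lifetime at most $1$. Unless the system is stopped, each of them rings or is swallowed by time $1$. A ring in $B$ disposes of at most two particles on average.

A ring outside $B$, at distance $D$ from an end of $B$, swallows on average at most $C\min(D^{-1/2},MnD^{-3/2})$ members of $B$. By Lemma 4.1, such rings swallow at most $C\sqrt{Mn}$ members on average. Hence
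$$n/2\le2\,\mathbb Q[N]+C\sqrt{Mn}+n/10+n\,\mathbb Q(\bar\tau\le1).$$
For large $n_0$, it follows that $\mathbb Q(\bar\tau\le1)\ge1/10$ or $\mathbb Q[N]\ge n/10$. Both cases give the claim. ∎

## 5. The speed of a link-weight distribution

### 5.1. Subadditivity for a single species

Consider a single species with weight $\iota$, and let $N_T$ be the number of rings up to time $T$. Set
$$n^+(T)=\limsup_{\ell\to\infty}\ \sup_\omega\frac{\mathbb Q_\omega[N_T]}\ell,\qquad n^-(T)=\liminf_{\ell\to\infty}\ \inf_\omega\frac{\mathbb Q_\omega[N_T]}\ell,$$
where $\omega$ ranges over the states with $\ell$ particles.

**Proposition 5.1.** *As $T\to\infty$, both $n^+(T)/T$ and $n^-(T)/T$ converge to the same limit $v(\iota)\in(0,\infty)$.*

*Proof.* By the branching bound, $N_T/\ell$ has bounded moments of all orders. Since the steps of the perimeter are centred, $\sup_{t\le T}|L_t/\ell-1|\to0$ in probability, uniformly in $\omega$. The Markov property now shows that $n^+$ is subadditive and $n^-$ is superadditive. Both functions are non-decreasing, so the two limits exist. We denote them by $v^-\le v^+<\infty$.

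On average, at least $\ell/2$ initial particles ring or are swallowed by time $1$, and a ring disposes of at most two particles. Hence $v^-\ge n^-(1)\ge1/4$.

It remains to compare different initial ages. The number of rings need not be monotone in the residual lifetimes, so we use the number $\mathrm{Vol}_T$ of explored triangles under $\mathbb P$. Let $e_j$ be the mean number of triangles in the Boltzmann triangulation with perimeter $j$. A ring at perimeter $L$ adds on average
$$O(1)+2\sum_jq_je_j\frac{h(L-j-2)}{h(L)}\sim\beta\sqrt L$$
triangles, for a constant $\beta>0$. The density in (2.3) tends to $1$ in mean square. Consequently, uniformly in $\omega$,
$$\mathbb E_\omega[\mathrm{Vol}_T]=\beta\sqrt\ell\,\big(\mathbb Q_\omega[N_T]+o(\ell)\big).\tag{5.1}$$

Run the growth from two states $\omega$ and $\omega'$ on the same map. Use the same weights on all oriented edges, except for independent residual lifetimes on the edges leaving the seeds. Regard the seeds as a single vertex, and call a dual edge *open* once it has been crossed in one of its directions. The explored triangles are exactly the dual vertices that do not lie in the unbounded face of the open subgraph.

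Suppose that a vertex $z$ is explored at time $T$ from $\omega$. Then $z$ is occupied, or an open cycle separates it from infinity. In the second case, some fundamental cycle of the tree of geodesics also separates it from infinity, since these cycles generate all cycles modulo $2$. In either case, at most two paths from the seeds, each of total weight at most $T$, witness that $z$ is explored.

Under $\omega'$, the first edges of these paths have residual lifetimes at most $r\in\mathbb N$ with conditional probability at least $(1-2^{-r})^2$. If so, $z$ is explored by time $T+r$. Summing over $z$ and using (5.1), we obtain
$$n^-(T+r)\ge(1-2^{-r})^2\,n^+(T).$$
Letting first $T$ and then $r$ tend to infinity gives $v^-\ge v^+$. ∎

The definition gives $v(\iota/\lambda)=\lambda v(\iota)$. For standard exponential weights, $\mathbb Q[N_T]=\int_0^T\mathbb Q[L_t]\,dt\sim T\ell$, so $v=1$.

### 5.2. From a single species to blocks

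**Proposition 5.2.** *Let $\epsilon>0$. For every sufficiently large integer $T$ there is $\ell_0$ with the following property. In any state with $m\ge\ell_0$, the expected number of rings up to time $T$ in a block of $\ell\ge\ell_0$ particles of species $i$ lies between $(v_i-\epsilon)T\ell$ and $(v_i+\epsilon)T\ell$ under $\mathbb Q$.*

*Proof.* Close a copy of the block into a cycle, and run a second free system on it. By Proposition 5.1, it suffices to show that the two expected numbers of rings differ by $o(\ell)$, for fixed $T$ and $\ell,m\to\infty$. Each system is killed by time $T$ with probability $o(1)$.

Consider one period of length $\kappa$. At its start, draw fresh outcomes for all particles, and fresh outcomes and lifetimes for all their potential descendants. For a present particle $e$, consider $e$ and those descendants that are reached through lifetimes at most $\kappa$. Let $Y_e$ be the total number of particles that their swallows would remove. The variables $Y_e$ are independent. By (2.2), they are dominated by a common law with mean $\gamma/(1-\gamma/5)<1$.

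Call a gap a *barrier* if, on each side and for each $r\ge1$, the sum of $Y_e$ over the $r$ nearest particles is less than $r$. No swallow crosses a barrier during the period. Indeed, suppose that the first crossing is made by the family of the $r$th particle on one side. The first $r$ families on that side have then each lost a member to swallows made by these same families. This requires at least $r$ removals, a contradiction.

In a bi-infinite i.i.d. sequence of such variables, a given gap is a barrier with positive probability. This follows from the strong law of large numbers and $\mathbb Q(Y_e=0)>0$. By the ergodic theorem, barriers have positive density.

Now fix $\delta>0$. Suppose that the two systems share a stretch $I$ of more than $5\delta\ell$ particles with the same residual lifetimes. Use the same randomness on $I$, including the order of simultaneous rings, and independent randomness elsewhere. With probability $1-o(1)$ there is a common barrier at a distance between $\delta\ell$ and $2\delta\ell$ from each end of $I$. Here the conditions with $r<\delta\ell$ involve only $I$ and are met by the preceding paragraph. Those with $r\ge\delta\ell$ hold for all candidate gaps at once, by the strong law of large numbers.

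Between the two barriers the systems evolve identically. We keep this part as the shared stretch for the next period and discard the rest. If $I$ has at most $5\delta\ell$ particles, we discard all of it.

Starting from the whole block, we repeat this for $T/\kappa$ periods. By the branching bound, the discarded particles account for at most $C_T\delta\ell$ rings on average, and the exceptional events for $o(\ell)$ rings. As $\delta$ is arbitrary, the proof is complete. ∎

## 6. A harmonic function

From now on we set
$$a_i=\frac{v_{i-1}+v_{i+1}}{2v_i},\qquad d=\sum_ia_i-\frac k2=\frac{\alpha+1}2\ge1.$$
For $p\in(0,\infty)^k$ define
$$F(p)=\int\prod_i(p_i-r_i-s_i)^{a_i-1}(s_i+r_{i+1})^{-3/2}\,dr\,ds,\tag{6.1}$$
where the integral is over $r_i,s_i>0$ with $r_i+s_i<p_i$. We set $F=0$ elsewhere in $\mathbb R^k$. The function is chosen so that its Laplace transform is the large-time form of $\prod_i\psi_i^{-1}$ from Section 3.

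### 6.1. Regularity and harmonicity

Let $\chi=\frac12\min_{i,j}v_i/v_j\le\frac12$ and $\bar F(p)=L^{d-\chi}m^\chi$. The function $\bar F$ is non-decreasing in each coordinate.

**Lemma 6.1.** *The function $F$ is continuous on $\mathbb R^k$ and homogeneous of degree $d$. On $(0,\infty)^k$ it is smooth and positive, and*
$$F+p_i|\partial_iF|+p_i^2|\partial_i^2F|\le C\bar F.$$

*Proof.* Rescaling $r_i$ and $s_i$ by $p_i$ gives
$$F(p)=C\prod_ip_i^{a_i+1}\cdot\mathbb E\Big[\prod_i(p_iS_i+p_{i+1}R_{i+1})^{-3/2}\Big].$$
Here the pairs $(R_i,S_i)$ are independent, with densities proportional to $(1-r-s)^{a_i-1}$ on the unit triangle.

We have $\mathbb P(R_i\le r,S_i\le s)\le Crs$, because the joint density is bounded near the origin and the marginal densities are bounded. The integrand is a product of decreasing functions of $R_i$ and of $S_i$. Up to a constant factor, it may therefore be bounded by making all variables independent and uniform on $[0,1]$. Since
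$$\int_0^1\!\!\int_0^1(xs+yr)^{-3/2}\,dr\,ds\le\frac{4\sqrt{\min(x,y)}}{xy},$$
we obtain, with $\nu_i=v_{i+1}/v_i$,
$$F(p)\le C\prod_ip_i^{(\nu_i-1)/2}\,p_{i+1}^{(1/\nu_i-1)/2}\min(p_i,p_{i+1})^{1/2}.$$
The $i$th factor is at most $L^{(\nu_i+1/\nu_i-1)/2}\,(\min(p_i,p_{i+1})/L)^\chi$. Hence $F\le C\bar F$, which also gives continuity at the boundary. Repeated application of the operators $p_i\partial_i$ multiplies the integrand by bounded factors. This gives smoothness and the derivative bounds. ∎

Let $y\in(0,\infty)^k$, and picture a circle made of arcs with lengths $y_i$. For $0<s<y_i$, let $y^\pm(s,r)$ be the arc lengths after deleting a segment of length $r$ on the right or left of position $s$ in arc $i$. If an arc disappears, $F$ is taken to be zero. Define
$$\mathcal A_iF(y,s)=c_q\sum_\pm\int_0^\infty\big(F(y^\pm(s,r))-F(y)+r\,\partial_iF(y)\big)\,r^{-5/2}\,dr.$$
Suppose that $p/n\to y$, and that $e$ is at position $(s+o(1))n$ in arc $i$. Then
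$$n^{3/2-d}\,\Gamma F(p,e)\to\mathcal A_iF(y,s).\tag{6.2}$$
To see this, subtract from each outcome $\partial_iF(p)$ times the change of the perimeter, which has mean zero. Growth then contributes $O(n^{d-2})$. The swallows form a Riemann sum, dominated by $C\min(r^{-1/2},r^{-3/2})$. The limit is continuous in $(y,s)$, and the convergence is locally uniform. By (4.1), the limit is $O(\min(s,y_i-s)^{-1/2})$, locally uniformly in $y$.

**Lemma 6.2.** *For all $y\in(0,\infty)^k$,*
$$\mathcal AF(y):=\sum_iv_i\int_0^{y_i}\mathcal A_iF(y,s)\,ds=0.$$

*Proof.* For $\xi\in(0,\infty)^k$ write $\hat f(\xi)=\int e^{-\sum\xi_i^2y_i}f(y)\,dy$. Formula (6.1) is a convolution, and
$$\int_0^\infty\!\!\int_0^\infty e^{-\xi_i^2s-\xi_{i+1}^2r}(s+r)^{-3/2}\,dr\,ds=\frac{2\sqrt\pi}{\xi_i+\xi_{i+1}}.$$
Hence
$$\hat F(\xi)=C\prod_i\frac{\xi_i^{-2a_i}}{\xi_i+\xi_{i+1}}.\tag{6.3}$$

Apply Lemma 3.1 to $F$, with $\lambda_i=v_i$ and $x_i=1+\xi_i^2/n$. By (6.2) and (4.1), we have $n^{1/2-d}AF(\lceil ny\rceil)\to\mathcal AF(y)$ and $|AF|\le CL^dm^{-1/2}$. Moreover, $\sqrt n\,\Lambda(x,\lceil ny\rceil)$ converges to a constant multiple of
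$$\sum_i\Big(2v_iy_i\xi_i^3-(v_i+v_{i+1})\frac{\xi_i^2+\xi_i\xi_{i+1}+\xi_{i+1}^2}{\xi_i+\xi_{i+1}}\Big).$$
By dominated convergence, $\widehat{\mathcal AF}$ is the transform of $F$ times this limit.

Multiplication by $2y_i\xi_i^3$ acts on the transform as $-\xi_i^2\partial_{\xi_i}$. We use (6.3) and $2a_iv_i=v_{i-1}+v_{i+1}$, and group the terms by junctions. With $j=i+1$, this shows that $\widehat{\mathcal AF}/\hat F$ is a multiple of
$$\sum_i\Big(v_j\xi_i+v_i\xi_j+\frac{v_i\xi_i^2+v_j\xi_j^2-(v_i+v_j)(\xi_i^2+\xi_i\xi_j+\xi_j^2)}{\xi_i+\xi_j}\Big).$$
The numerator equals $-(v_j\xi_i+v_i\xi_j)(\xi_i+\xi_j)$, so every summand vanishes. Since $\mathcal AF$ is continuous, it vanishes identically. ∎

### 6.2. Approximate harmonicity for general weights

**Lemma 6.3.** *(a) For $t\le T$ and arbitrary residual lifetimes,*
$$\big|\mathbb Q[F(p_t)]-F(p)\big|\le C_T\,m^{-1/2}\bar F(p).$$
*(b) For all $\epsilon,\delta>0$ there are $T\in\mathbb N$ and $L_*$ such that, in every state with $m\ge\delta L$ and $L\ge L_*$,*
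$$\big|\mathbb Q[F(p_T)]-F(p)\big|\le\epsilon\,TL^{-1/2}F(p).$$

*Proof.* (a) Up to time $\zeta_{1/2}$, apply (4.2) to a multiple of $F/\bar F(p)$. The event $\{\zeta_{1/2}\le t\}$ has probability at most $C_Tm^{-1/2}$. At time $\zeta_{1/2}$, arc $i$ has at most $3p_i$ particles. By the branching bound, the later values of $F$ have conditional mean at most $C_T\bar F(p)$.

(b) Let $T$ be given by Proposition 5.2 for an accuracy $\epsilon'$. By compactness it suffices to consider states with $L\to\infty$ and $p/L\to y$, where $\min_iy_i\ge\delta$.

Cut each arc into two end blocks of $\lfloor\vartheta L\rfloor$ particles and $n$ inner blocks of equal length, up to rounding. Let $\zeta$ be the first ring after which some block length has changed by more than a fraction $\delta'$. For fixed parameters, Lemma 4.2 gives $\mathbb Q(\zeta\le T)=O(L^{-1/2})$. By (a) and $\chi\le1/2$, the expected change of $F$ after $\zeta$ is $O(L^{d-\chi})$ on this event. Therefore
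$$\mathbb Q[F(p_T)]-F(p)=\mathbb Q\Big[\sum_{\text{rings up to }T\wedge\zeta}\Gamma F(p',e)\Big]+o(L^{d-1/2}),$$
where $p'$ is the vector of arc lengths just before the ring.

By (4.1) and Lemma 4.1, the end blocks contribute at most $C_\delta T\sqrt\vartheta\,L^{d-1/2}$ in absolute value.

Consider an inner block of arc $i$ that initially occupies the positions from $sL$ to $(s+w)L$. By Proposition 5.2, its expected number of rings differs from $v_iTwL$ by at most $\epsilon'TwL+o(L)$. By (6.2), each of these rings contributes $L^{d-3/2}(\mathcal A_iF(y,s)+\mathrm{err})$. The error tends to zero uniformly as $L\to\infty$, then $\delta'\to0$, then $n\to\infty$.

We take these limits, and finally let $\vartheta\to0$. By Lemma 6.2,
$$\limsup_{L\to\infty}L^{1/2-d}\big|\mathbb Q[F(p_T)]-F(p)\big|\le\epsilon'T\sum_i\int_0^{y_i}|\mathcal A_iF(y,s)|\,ds\le C_\delta\,\epsilon'T.$$
Since $F(p)\ge c_\delta L^d$, a sufficiently small $\epsilon'$ gives the claim. ∎

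## 7. The extinction exponent

### 7.1. Sub- and supermartingales

Lemma 6.3(b) does not apply when some arc is short. In that case the system is killed quickly, and we use this to absorb the error.

**Lemma 7.1.** *The function $G(p)=L^d$ satisfies, in every state,*
$$\mathbb Q[G(p_1)]-G(p)\le CL^{-1/2}F(p)-cm^{-1/2}G(p).$$

*Proof.* Choose a $C^2$ function $\varphi\ge\max((1+x)_+^d,2^{-d})$ that equals $(1+x)^d$ for $x\ge0$ and is constant for $x\le-1$. Let $X$ be the sum of the perimeter steps up to time $1$, including a possible killing step, divided by $L$. Then
$$G(p_1)/G(p)\le\varphi(X)-2^{-d}\,\mathbf 1_{\bar\tau\le1}.$$
The steps are centred and at most $1$, and their tail has exponent $3/2$. A ring at current value $x$ thus changes $\varphi$ by at most $CL^{-3/2}(1+x_+)^d$ on average. The branching bound gives $\mathbb Q[\varphi(X)]\le1+CL^{-1/2}$. By Lemma 4.3,
$$\mathbb Q[G(p_1)]-G(p)\le(CL^{-1/2}-cm^{-1/2})\,G(p).$$
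If $m/L$ is below a suitable constant, half of the negative term absorbs the positive one. Otherwise $G\le CF$. ∎

**Proposition 7.2.** *There is $c_1>0$ such that the following holds for all small $\epsilon>0$. There are constants $\eta,b>0$ with $\eta<k^{-d}F(1,\dots,1)$, and a bounded integer-valued function $1\le\theta(p)\le\sqrt L$, such that $U=\eta G+b$ satisfies, in every state,*
$$\big|\mathbb Q[F(p_\theta)]-F(p)\big|+\mathbb Q[U(p_\theta)]-U(p)\le3\epsilon\,\frac\theta{\sqrt L}\,\big(F(p)-U(p)\big),\tag{7.1}$$
$$\mathbb Q(\bar\tau\le\theta)\ge c_1\frac\theta{\sqrt L}.\tag{7.2}$$

*Proof.* Recall that $U$ is zero after killing. By Lemmas 7.1 and 4.3 there is $c_1>0$, independent of $\epsilon$, such that for sufficiently small $\eta$ and every $b\ge0$,
$$\mathbb Q[U(p_1)]-U(p)\le\epsilon L^{-1/2}F-2c_1m^{-1/2}U,\qquad\mathbb Q(\bar\tau\le1)\ge2c_1m^{-1/2}.\tag{7.3}$$
Fix such an $\eta$. By Lemma 6.3(a), we may choose $\delta$ so that
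$$\big|\mathbb Q[F(p_1)]-F(p)\big|\le c_1m^{-1/2}U(p)\tag{7.4}$$
whenever $m<\delta L$. Next choose $T$ and $L_*\ge T^2$ by Lemma 6.3(b). Set $\theta=T$ if $m\ge\delta L$ and $L\ge L_*$, and $\theta=1$ otherwise.

If $m\ge\delta L$ and $L\to\infty$, then up to time $T$ all arc lengths change by factors that tend to $1$ in probability and have bounded moments. We sum (7.3) over $T$ unit steps. After increasing $L_*$, independently of $b$, this gives (7.2) and
$$\mathbb Q[U(p_T)]-U(p)\le TL^{-1/2}(2\epsilon F-c_1U).$$
Finally, choose $b$ so large that (7.4) also holds for $L<L_*$.

In all cases, the left side of (7.1) is now at most $\theta L^{-1/2}(3\epsilon F-c_1U)$. This proves (7.1) for $3\epsilon\le c_1$. ∎

We observe the system at the times $t_0=0$ and $t_{n+1}=t_n+\theta(p_{t_n})$. A superscript $(n)$ denotes evaluation at time $t_n$. Put
$$x_n=\theta^{(n)}/\sqrt{L^{(n)}},\qquad S_n=x_0+\dots+x_{n-1}.$$
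By Proposition 7.2, the processes
$$e^{c_1S_n}\mathbf 1_{\bar\tau>t_n}\qquad\text{and}\qquad(F+U)^{(n)}e^{-3\epsilon S_n}\tag{7.5}$$
are supermartingales under $\mathbb Q$, and
$$(F-U)^{(n)}\prod_{j<n}(1-3\epsilon x_j)^{-1}\tag{7.6}$$
is a submartingale. For small $\epsilon$, the product in (7.6) is at most $e^{6\epsilon S_n}$.

### 7.2. Proof of the main theorem

*Proof of Theorem 1.1.* Fix $\epsilon$ so small that $s:=6\epsilon/c_1<1/4$. Constants may now depend on $\epsilon$ and on the initial arc lengths. For large $R$, let $\nu$ be the first $n$ with $\bar\tau>t_n$ and $L^{(n)}\ge R$, and let $\nu=\infty$ if there is none. By (7.5),
$$\mathbb Q\big[e^{c_1S_\nu};\nu<\infty\big]\le1,\qquad\mathbb Q\big[(L^{(\nu)})^de^{-3\epsilon S_\nu};\nu<\infty\big]\le C.\tag{7.7}$$

*The upper bound.* Hölder's inequality and (7.7) give $\mathbb Q[(L^{(\nu)})^{d(1-s)};\nu<\infty]\le C$. Since $d(1-s)\ge1/2$, it follows from (2.3) that
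$$\mathbb P(\nu<\infty)\le CR^{1/2-d(1-s)}.$$

Suppose that $\bar\tau>t$ and $\nu=\infty$. Let $n$ be the first index with $t_n\ge t-\max\theta$. Then $t_n\le t$, $L^{(n)}<R$ and $S_n\ge t_n/\sqrt R$. By (2.3) and (7.5), this event has probability at most $C\sqrt R\,e^{-ct/\sqrt R}$.

We take $R=t^{2-\epsilon}$ and let $\epsilon\to0$. Since $2d-1=\alpha$, we obtain
$$\mathbb P(\tau>t)\le\mathbb P(\bar\tau>t)\le t^{-\alpha+o(1)}.\tag{7.8}$$

*The lower bound.* We first reach a state with $F-U\ge1$. Fix a large integer $r$. Prescribe growth whenever a particle rings in an arc shorter than $r$, and a swallow of size $0$ inside the arc whenever the arc has length $r$. With positive probability, this rule is followed until an integer time at which all arc lengths lie in $[r-2,r]$. By the choice of $\eta$, we have $F-U\ge1$ there if $r$ is large. The estimates below are uniform in the ages, so we may start from such a state.

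Let $E$ be the event that $\nu<\infty$ and $(F-U)^{(\nu)}>0$. Stop the submartingale (7.6) at $\nu\wedge n$. By (7.5), the event $\{\nu>n\}$ contributes at most $CR^d\exp(-(c_1-6\epsilon)n/\sqrt R)$, which tends to zero as $n\to\infty$. Hence
$$1\le C\,\mathbb Q\big[(L^{(\nu)})^de^{6\epsilon S_\nu};E\big].\tag{7.9}$$

By (7.2), the expected number of observations before $\nu$ or killing is at most $C\sqrt R$. Applying the branching bound after each of them gives
$$\mathbb Q\big[(L^{(\nu)})^{d/s};\nu<\infty\big]\le CR^{d/s+1/2}.$$
We apply Hölder's inequality to (7.9), with exponents $1/s$, $1/s$ and $1/(1-2s)$. Together with (7.7), this yields $1\le CR^{d+s/2}\,\mathbb Q(E)^{1-2s}$. By (2.3),
$$\mathbb P(E)\ge cR^{1/2-(d+s/2)/(1-2s)}.\tag{7.10}$$

On $E$ we have $F>\eta G$ at time $t_\nu$, so Lemma 6.1 gives $m^{(\nu)}\ge cR$. By Lemma 2.2, for large $R$,
$$\mathbb P(E,\ \tau>t_\nu)\ge\tfrac12\,\mathbb P(E).\tag{7.11}$$

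Take $R=\lceil t^{2+\epsilon}\rceil$. It remains to show that the perimeter is unlikely to reach $R$ by time $t$. By the branching bound, there are at most $CRt$ rings before the earlier of these two times, except with probability $Cte^{-cR}$. Under $\mathbb Q$, a step $Z$ of the perimeter satisfies $\mathbb Q[e^{\vartheta Z}]\le\exp(C\vartheta^{3/2})$ for $0<\vartheta\le1$. Apply Doob's inequality with $\vartheta$ a small multiple of $t^{-2}$. It shows that $CRt$ steps reach height $R/2$ with probability at most $e^{-cR/t^2}$.

The perimeter increases by unit steps, so the density in (2.3) is at most $C\sqrt R$ when it first reaches $R$. It follows that $\mathbb P(E,\ t_\nu\le t)$ decays faster than every power of $t$. Combining this with (7.10) and (7.11), and letting $\epsilon\to0$, we obtain $\mathbb P(\tau>t)\ge t^{-\alpha+o(1)}$.

*The single survivor.* The bound (7.8) holds for all initial ages, and $\alpha\ge k-1>0$. Hence $\bar\tau$ is almost surely finite from every state with at least two arcs. Applying this repeatedly, we see that eventually only one species is left on the frontier. All other species are confined to the finite explored region, and the remaining one occupies infinitely many vertices. ∎

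## References

[1] J. Ambjørn and T. G. Budd. Multi-point functions of weighted cubic maps. *Ann. Inst. Henri Poincaré D*, 3(1):1–44, 2016.

[2] J. Ambjørn and Y. Watabiki. Scaling in quantum gravity. *Nuclear Phys. B*, 445:129–142, 1995.

[3] G. Amir, D. Elboim, and G. Kozma. No coexistence in the two-type Richardson model when one side is stronger than the other. arXiv:2611.30382, 2026.

[4] O. Angel. Growth and percolation on the uniform infinite planar triangulation. *Geom. Funct. Anal.*, 13(5):935–974, 2003.

[5] O. Angel and O. Schramm. Uniform infinite planar triangulations. *Comm. Math. Phys.*, 241:191–213, 2003.

[6] T. Budd. The peeling process of infinite Boltzmann planar maps. *Electron. J. Combin.*, 23(1):P1.28, 2016.

[7] E. Candellero and A. Stauffer. Coexistence of competing first passage percolation on hyperbolic graphs. *Ann. Inst. Henri Poincaré Probab. Stat.*, 57(4), 2021.

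[8] G. Chapuy. On tessellations of random maps and the $t_g$-recurrence. *Probab. Theory Related Fields*, 174:477–500, 2019.

[9] N. Curien and J.-F. Le Gall. Scaling limits for the peeling process on random maps. *Ann. Inst. Henri Poincaré Probab. Stat.*, 53(1):322–357, 2017.

[10] N. Curien and J.-F. Le Gall. First-passage percolation and local modifications of distances in random triangulations. *Ann. Sci. Éc. Norm. Supér. (4)*, 52(3):631–701, 2019.

[11] D. Denisov and V. Wachtel. Random walks in cones. *Ann. Probab.*, 43(3):992–1044, 2015.

[12] O. Garet and R. Marchand. First-passage competition with different speeds: positive density for both species is impossible. *Electron. J. Probab.*, 13:2118–2159, 2008.

[13] E. Guitter. On a conjecture by Chapuy about Voronoï cells in large maps. *J. Stat. Mech.*, 103401, 2017.

[14] O. Häggström and R. Pemantle. First passage percolation and a model for competing spatial growth. *J. Appl. Probab.*, 35(3):683–692, 1998.

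[15] O. Häggström and R. Pemantle. Absence of mutual unbounded growth for almost all parameter values in the two-type Richardson model. *Stochastic Process. Appl.*, 90(2):207–222, 2000.

[16] M. A. Krikun. A uniformly distributed infinite planar triangulation and a related branching process. *Zap. Nauchn. Semin. POMI*, 307:141–174, 2004.

[17] J.-F. Le Gall. Geodesic stars in random geometry. *Ann. Probab.*, 50(3):1013–1058, 2022.

[18] J. Miller and W. Qian. Geodesics in the Brownian map: strong confluence and geometric structure. arXiv:2008.02242, 2020.

[19] B. Stufler. First-passage percolation on random simple triangulations. arXiv:2203.07297, 2022.
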